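# Sharp conditions for preparing gas-like and cluster excited states in an optical lattice by a sudden quench

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the preparation of excited states of the one-dimensional Bose-Hubbard model by an interaction sign quench $U_0\to U$ depends on the number of atoms $N$. Let $g=J/|U_0|+J/|U|$. On a ring of $L$ sites at filling $0<\rho<1$ and at strong coupling, we prove that the super-Tonks-Girardeau gas is reached with probability $\exp[-\chi(\rho)Lg^2]+o(1)$, with $\chi$ given in closed form. No relation between $L$ and $g$ is assumed. The probability tends to one if and only if both couplings are much larger than $J\sqrt N$. For bounded $Lg^2$ the state lives longer than any power of $|U|/J$, even where the bands overlap. The repulsively bound cluster is reached with probability $\exp(-2g^2/N)+o(1)$, so its threshold is $J/\sqrt N$.

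## I. Introduction

Cold atoms can remain in states that lie far above the ground state. Two examples are the super-Tonks-Girardeau (STG) gas [1,2] and repulsively bound pairs [3]. Wang, Hao and Chen [4] proposed to prepare both kinds of state in the Bose-Hubbard model (BHM) by reversing the sign of the interaction. Using the two-body Bethe ansatz and exact diagonalization for a few atoms, they found transition probabilities close to one at strong coupling. Similar overlaps have been computed for small continuum systems [5–7]. Marciniak *et al.* [8] added a nearest-neighbor attraction, calculated few-body overlaps and dynamics, and treated large systems through a perturbative energy functional.

These studies leave open how strong the coupling must be when there are many atoms. The bands of the BHM broaden with $N$ and eventually overlap, while the level spacing above the STG state closes as $1/L$. Scaling theory predicts that ground-state overlaps decay exponentially with size [9], as seen numerically in the BHM at unit filling [10]. Luttinger theory leaves the rate dependent on a cutoff, although its lowest order can be computed microscopically, as Sirker did for the XXZ chain [11]. Prethermalization theorems [12,13] bound lifetimes in models with finite on-site dimension, but do not give transition probabilities. To our knowledge, neither the large-$N$ probability nor the threshold for this quench has been established.

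In this work we obtain both, for the gas and for the cluster, without truncating the site occupations. The two states behave oppositely: adding atoms makes the gas harder to prepare and the cluster easier. We use the known strong-coupling Hamiltonian [14], the local Schrieffer-Wolff method [15] and the oscillator description of collective fluctuations [16]. We also borrow from work on Fermi gases the idea of conjugating with a quartic generator [17]. The main new step is a norm approximation to the true ground state of a gapless Fermi sea at coupling of order $L^{-1/2}$, far larger than its level spacing.

## II. System and scheme

Consider $N$ bosons on a ring of $L$ sites. In units of the hopping $J$,

$$
H(U)=T+UD,\qquad T=-\sum_x(b_x^\dagger b_{x+1}+\mathrm{h.c.}),\qquad D=\tfrac12\sum_x n_x(n_x-1).
$$

The system starts in the ground state $\psi_0$ of $H(U_0)$ and evolves as $\Psi(t)=e^{-iH(U)t}\psi_0$. The eigenstate $\psi_n$ of $H(U)$, with energy $E_n$, is occupied with probability $|c_n|^2=|\langle\psi_n|\psi_0\rangle|^2$. We put $g=1/|U_0|+1/|U|$.

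For $U_0>0>U$, the target $\Psi_{\rm STG}$ is the dressed ground state of the sector without multiple occupancy, and $E_{\rm STG}$ is its energy. Both are constructed in Sec. IV A, to an order fixed by an arbitrary integer $m\ge5$. When bands overlap, this state can mix with nearly degenerate levels. We therefore use the weight of its spectral line,

$$
P_{ss}=\sum_{|E_n-E_{\rm STG}|\le |U|^{-m}}|c_n|^2 .
$$

Section IV C shows that this reduces to the single-eigenstate probability of Ref. [4] when the bands are separated.

With $q=\pi\min(\rho,1-\rho)$, define $\chi=\kappa+\xi$, where

$$
\kappa=4\rho\Big(\rho-\frac{\sin2\pi\rho}{2\pi}\Big),\tag{1}
$$

$$
\begin{aligned}
\pi^3\xi={}&(4+8\sin^2q)\int_0^q v\cot v\,dv+12q\sin^2q-8q+2\sin2q\\
&-\tfrac83q^3+2q(\pi-2q)(\sin2q-2q).
\end{aligned}\tag{2}
$$

**Theorem 1 (gas).** Let $L\to\infty$, $N/L\to\rho\in(0,1)$, $U_0\to+\infty$, $U\to-\infty$ and $Lg^2\to\mu\in[0,\infty]$.

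(a) If $\mu<\infty$, then $P_{ss}\to e^{-\chi\mu}$. Moreover, $|\langle\Psi_{\rm STG}|\Psi(t)\rangle|^2\to e^{-\chi\mu}$ uniformly for $|t|\le|U|^m$.

(b) If $\mu<\infty$, the distribution of $(E_n-E_{\rm STG})/U$ tends to the Poisson law with mean $\kappa\mu$.

(c) If $\mu=\infty$, the probability in any energy interval of length $2|U|$ tends to zero, uniformly in its position.

Passing to subsequences gives, without any condition on $Lg^2$,

$$
P_{ss}=e^{-\chi(\rho)Lg^2}+o(1).\tag{3}
$$

Thus $P_{ss}\to1$ exactly when $\min(U_0,|U|)/\sqrt N\to\infty$. By (b) and (c), no other narrow line can be prepared with probability tending to one when this condition fails.

For $U_0<0<U$, let $P_{bb}$ be the transition probability to the highest zero-momentum eigenstate of $H(U)$, which is the repulsively bound cluster.

**Theorem 2 (cluster).** If $N\to\infty$ with $g^2/N$ bounded, then, uniformly in $L\ge3$,

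$$
P_{bb}=e^{-2g^2/N}+o(1).\tag{4}
$$

## III. Two-particle excitations of the hard-core gas

We first compute $\kappa$ and $\xi$, which involve only free fermions. Let $P$ project on $D=0$, and put $Q=1-P$. The Jordan-Wigner transformation, with $c_{x+L}=(-1)^{N-1}c_x$, maps $PTP$ to $H_0=-2\sum_k\cos k\,c_k^\dagger c_k$. Its ground state $\Omega$ fills $|k|<k_F=\pi N/L$ and has energy $E_F$.

Doubly occupied sites are created by

$$
A^\dagger=\sqrt2\sum_x\big(|2,0\rangle+|0,2\rangle\big)\langle1,1|_{x,x+1}.
$$

We have $[D,A^\dagger]=A^\dagger$, $AP=0$ and $QTP=-A^\dagger P$. Summing over the position of the pair gives

$$
AA^\dagger P=2V,\qquad V=\sum_xF_x^\dagger F_x,\qquad F_x=c_x(c_{x+1}-c_{x-1}).\tag{5}
$$

Wick's theorem then yields $2\langle V\rangle_\Omega/L\to\kappa$. This is the coefficient of the known strong-coupling energy correction [8,14].

The first-order change of $\Omega$ is governed by the vector $y=(H_0-E_F)^{-1}(V-\langle V\rangle_\Omega)\Omega$. By momentum conservation it contains only states with two holes $k_1,k_2$ and two particles $k_3,k_4$. The matrix element of $V$ is $(4/L)(\sin k_1-\sin k_2)(\sin k_3-\sin k_4)$.

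Write $k_3=k_1+2v$ and $k_4=k_2-2v$ with $0<v<\pi$. Set $\alpha=k_1+v$, $\beta=v-k_2$, $u=(\alpha+\beta)/2$ and $p=(\alpha-\beta)/2$. The excitation energy is $8\sin v\sin u\cos p$, so the component of $y$ is, up to sign,

$$
\frac2L\cos p\,\Big(\frac{\sin u}{\sin v}-\frac{\sin v}{\sin u}\Big).
$$

Exchanging $k_3$ and $k_4$ exchanges $\sin^2u$ and $\sin^2v$. Each state is counted four times in a sum over ordered momenta, and therefore

$$
4\|y\|^2=\frac2{L^2}\sum_{v,\alpha,\beta}\Big[\frac{(\sin\alpha+\sin\beta)^2}{\sin^2v}-2-2\cos(\alpha-\beta)\Big].\tag{6}
$$

Here $\alpha-v$ is occupied and $\alpha+v$ is empty, and $\beta$ obeys the same conditions.

For each $v$ there are $O(L\sin v)$ allowed values of $\alpha$. Each $v$ thus contributes $O(1)$, and dominated convergence applies. The same count shows that states of excitation energy below $\delta$ contribute $O(\delta L)$, because their momentum transfer is within $O(\delta)$ of $0$ or $\pm2k_F$ modulo $2\pi$.

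The symmetries $v\to\pi-v$ and $\rho\to1-\rho$ reduce the calculation to $v<\pi/2$ and $k_F=q$. The allowed interval is then $|\alpha-\max(v,q)|<\min(v,q)$. Integrating the bracket in (6) over $\alpha$ and $\beta$ gives

$$
B(v)=\begin{cases}\dfrac{4v^2}{\sin^2v}-4v\cos2q\cot v+8\sin^2q-8v^2-8\sin^2v,&v<q,\\[2mm]
\dfrac{4q^2-2q\sin2q}{\sin^2v}+4q\sin2q-8q^2,&v>q.\end{cases}
$$

One integration by parts now gives

$$
\frac{4\|y\|^2}{L}\longrightarrow\frac1{\pi^3}\int_0^{\pi/2}B(v)\,dv=\xi .\tag{7}
$$

At half filling,

$$
\chi(1/2)=\frac23+\frac{2+6\ln2}{\pi^2}\approx1.29 .
$$

As $\rho\to1$, $\chi$ tends to $4$, the known fidelity susceptibility per site deep in the Mott phase [10].

## IV. Many-particle system

Constants $C$ may depend on $\rho$, $m$ and stated bounds, but not on $L$ or the couplings.

### A. Effective Hamiltonian

For an interval $X$, let $N_X$, $D_X$, $P_X$ and $Q_X$ be the local versions of the particle number, $D$, $P$ and $Q$. A *local sum* is an operator $W=\sum_xw_x$ formed by translating one operator $w$. We require that $w$ act on an interval $X$ of fixed length, conserve $N_X$, and satisfy $\|w(N_X+1)^{-1}\|\le C$. We write $\overline W=\lim\langle W\rangle_\Omega/L$ and note that

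$$
(N_X+1)^2Q_X\le CD_X.\tag{8}
$$

**Lemma 1.** Let $W$ be a local sum.

(a) If $P_XwP_X=0$, then $\|W\psi\|^2\le CL\langle D+1\rangle_\psi$.

(b) If $N$-particle unit vectors $\psi$ satisfy $\langle D\rangle=o(L)$ and $\langle T\rangle\le E_F+o(L)$, then $\|(W-\overline WL)\psi\|=o(L)$.

*Proof.* (a) Write $w=wQ_X+Q_XwP_X$. The sum of the first parts is bounded by (8) and the Cauchy-Schwarz inequality. The sum $W_+$ of the second parts has bounded terms, and $W_+^\dagger$ is of the first type. Finally, $\|W_+\psi\|^2=\|W_+^\dagger\psi\|^2+\langle[W_+^\dagger,W_+]\rangle$, and the commutator has norm at most $CL$.

(b) By (a) we may replace $w$ by $P_XwP_X$. Average $\psi$ over translations and take a subsequence along which the density matrices of finite intervals converge. This is possible because $\langle D\rangle=o(L)$, which also makes the limit a hard-core state. By (a), the limit has density $\rho$ and kinetic energy density at most that of the Fermi sea. Its fermionic momentum distribution lies in $[0,1]$, so it must be the indicator of $|k|<\pi\rho$. The limit is therefore the Fermi sea.

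By convexity, $\|(W/L-\overline W)\psi\|^2$ is at most the mean square deviation from $\overline W$ of the average of $\ell$ consecutive $w_x$. In the Fermi sea this vanishes as $\ell\to\infty$, since correlations decay. ∎

**Lemma 2.** Put $n=m+5$. There are real local sums $S_j$ and $Z_j$ such that, with $S_U=\sum_{j=1}^nU^{-j}S_j$ and $Z_U=\sum_{j=0}^{n-1}U^{-j}Z_j$,

$$
e^{-S_U}H(U)e^{S_U}=UD+Z_U+R_U,\qquad\|R_U\|\le CLN|U|^{-n}\tag{9}
$$

for large $|U|$. The terms $s$ of $S_j$ are bounded and anti-Hermitian, with $P_XsP_X=0$. The terms $z$ of $Z_j$ are Hermitian and commute with $P_X$. Also $S_1=A^\dagger-A$, and

$$
PZ_UP=H_0+\lambda V+\lambda^2V',\qquad\lambda=-2/U,\tag{10}
$$

where $V'$ has bounded range and bounded terms.

*Proof.* The coefficient of $U^{-(j-1)}$ on the left of (9) is $[D,S_j]+\sum_xw_x$. The second term is a Hermitian local sum built from $T$ and the earlier generators. Choose

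$$
s=-D_X^{-1}Q_XwP_X-\mathrm{h.c.},
$$

which cancels the off-diagonal blocks of $w$. It is bounded because $P_X$ permits at most $|X|$ particles. This gives $S_1=A^\dagger-A$ and

$$
PZ_1P=P\big([T,S_1]+\tfrac12[[D,S_1],S_1]\big)P=-2V.
$$

The $r$-fold commutator of a local operator $w$ with $S_U$ has norm at most $r!(C/|U|)^r\|w\|$. Its conjugate is therefore analytic and bounded in a disk of $1/U$ that is independent of $L$. Apply Cauchy's remainder estimate to each bond of $T$, whose norm is at most $N$. Apply it also to each term of

$$
U(e^{-S_U}De^{S_U}-D)=\int_0^1e^{-sS_U}[D,US_U]e^{sS_U}ds .
$$

Summing over the terms proves (9). ∎

Let $E_U$ and $\phi_U$ be the ground energy and a ground state of $Z_U$ in the range of $P$. We define

$$
E_{\rm STG}=E_U,\qquad\Psi_{\rm STG}=e^{S_U}\phi_U .
$$

**Lemma 3.** On the range of $Q$, $U_0D+Z_{U_0}\ge E_{U_0}+(U_0-C)D$.

*Proof.* By (8), dropping the terms $zQ_X$ costs at most $CD$. The remaining operator conserves the positions and occupations of all multiply occupied sites. In each resulting block, emptying these sites changes the expectation by at most $CD$. It leaves a hard-core state with $N-2D\le N'\le N$ particles.

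It remains to show that the hard-core ground energies satisfy $E(N'+1)\le E(N')+C$ for $N'<N$. Let $\phi$ be the $N'$-particle ground state and $\sigma_x^\dagger$ the hard-core creation operator. The trial vectors $\sigma_x^\dagger\phi$ have total squared norm $L-N'\ge L/C$. Their total excess energy is $\sum_x\langle\sigma_x[Z_{U_0},\sigma_x^\dagger]\rangle_\phi\le CL$. ∎

### B. The perturbed Fermi sea

**Proposition.** Let $\mathcal H_\lambda$ have the form (10), with $|\lambda|\le CL^{-1/2}$. For large $L$, its $N$-particle ground state $\varphi_\lambda$ is unique and has a gap of at least $L^{-2}$. For two such couplings,

$$
|\langle\varphi_\lambda|\varphi_{\lambda'}\rangle|^2=\exp\big[-\tfrac14\xi L(\lambda-\lambda')^2\big]+o(1).\tag{11}
$$

The proof occupies this subsection. We work on the full fermionic Fock space, with the boundary condition fixed. The symbol $\lesssim$ allows constants and powers of $\ln L$.

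**1. Normal ordering.** Put $a_k=c_k$ outside the Fermi sea and $a_k=c_k^\dagger$ inside it. Let $\mathcal N=\sum_ka_k^\dagger a_k$, and let $\hat N$ be the particle number. Normal order $\mathcal H_\lambda$ relative to $\Omega$.

Because $\mathcal H_\lambda$ is real, the quadratic part has an even dispersion $e(k)=-2\cos k+O(\lambda)$. It is a polynomial of bounded degree in $\cos k$. After subtracting a constant and $e(k_F)(\hat N-N)$, we obtain

$$
K+\lambda V_4+\lambda^2V'',\qquad K=\sum_k\varepsilon_ka_k^\dagger a_k,\qquad\varepsilon_k=2|\cos k-\cos k_F|\,(1+O(\lambda)).
$$

Here $V_4$ is the normal-ordered quartic part of $V$, and all terms of $V''$ have degree at least four. We have $\varepsilon_k\ge1/(CL)$, and at most $CL\eta$ modes have $\varepsilon_k\le\eta$.

**2. Estimates for monomials.** A *leg* is a particle or hole field, or its adjoint, of the form

$$
a_x(\tau)=L^{-1/2}\sum_k e^{\pm ikx-\tau\varepsilon_k}a_k,\qquad\tau\ge0,
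$$

where $k$ runs outside or inside the sea. Then

$$
\|a_x(\tau)\|\le\frac{C}{\sqrt{1+\tau}},\qquad|\{a_x(\tau),a_y^\dagger(\tau')\}|\le\frac C{1+|x-y|+\tau+\tau'},\tag{12}
$$

with $|x-y|$ the distance on the ring. The decay in distance follows by Abel summation, since the multiplier has bounded variation.

For annihilation legs $a,a'$ with any momentum multipliers bounded by one,

$$
\sum_x\|a_x\psi\|^2\le\langle\mathcal N\rangle\le CL\langle K\rangle,\qquad\sum_x\|a_xa'_{x+r}\psi\|^2\lesssim\langle K\rangle .\tag{13}
$$

To prove the last bound, split each leg into $O(\ln L)$ dyadic energy shells. For shells $\eta'\le\eta$, the softer leg has squared norm at most $C\eta'$. The other leg, summed over $x$, gives at most $C\langle K\rangle/\eta$.

Let $M$ be the sum over translations of a normal-ordered monomial. Select $r\le2$ creators and $s\le2$ annihilators, which we call *spent*. The Cauchy-Schwarz inequality and (13) give, for unit vectors,

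$$
|\langle\psi'|M|\psi\rangle|\lesssim\gamma_r(\psi')\,\gamma_s(\psi)\prod_{\text{other legs}}\|a\|,\tag{14}
$$

where $\gamma_0=L^{1/2}$, $\gamma_1=\langle\mathcal N\rangle^{1/2}$ and $\gamma_2=\langle K\rangle^{1/2}$.

**3. The transformation.** Let $V_{ij}$ be the part of $V_4$ with $i$ creators and $j$ annihilators, and put $\tau_*=L^{3/5}$. Form $\Theta$ from $V_{40}+V_{31}$ by replacing the annihilator in $V_{31}$ with $a(2\tau_*)$. Define

$$
\Theta(\tau)=e^{-\tau K}\Theta e^{\tau K},\qquad\Sigma=\int_0^{\tau_*}\Theta(\tau)\,d\tau,\qquad G=\Sigma^\dagger-\Sigma .
$$

All four legs of $\Theta(\tau)$ have time at least $\tau$. The operator $G$ conserves $\hat N$, and $[K,G]=-\Gamma$ with $\Gamma=\Theta-\Theta(\tau_*)+\mathrm{h.c.}$ Taylor's formula gives

$$
e^{-\lambda G}(K+\lambda V_4+\lambda^2V'')e^{\lambda G}=K+\lambda W_1+\lambda^2W_2+\lambda^3W_3+\lambda^4W_4,
$$

where

$$
W_1=V_4-\Gamma,\qquad W_2=V''+[V_4-\tfrac12\Gamma,G],\qquad W_3=[V'',G]+\tfrac12[[V_4-\tfrac13\Gamma,G],G].
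$$

The remainder $W_4$ is an integral over $0\le s\le1$, with bounded weights, of operators $e^{-s\lambda G}We^{s\lambda G}$. Here $W$ is a threefold commutator of $V_4$ or $\Gamma$ with $G$, or a twofold commutator of $V''$ with $G$.

By Wick's theorem, each nested commutator is a finite sum of connected diagrams without self-contractions. Each diagram has one *root* vertex, from $V_4$, $\Gamma$ or $V''$, and some $G$ vertices. Choose a spanning tree. By (12), summing the relative positions along it costs only logarithms. Bound every other line by the norms of its two legs, and apply (14) to the external legs.

Suppose $d$ legs of a $G$ vertex are spent or belong to tree lines. Its time integral is then bounded by

$$
\int_0^{\tau_*}(1+\tau)^{-(4-d)/2}d\tau\lesssim\begin{cases}1,&d\le2,\\ L^{3/10},&d=3.\end{cases}\tag{15}
$$

The same count gives $\|[a_x,G]\|\lesssim1$. Summing over $x$, we find

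$$
\langle\mathcal N\rangle_{e^{s\lambda G}\psi}\lesssim\langle\mathcal N\rangle_\psi+1,\qquad|s|\le1.\tag{16}
$$

We now bound the expectation values of the nonconstant terms, order by order. Put $\mathcal E=\langle K\rangle+1/L$.

**4. First order.** The operator $W_1$ has three kinds of terms, together with their adjoints.

- For $\lambda V_{22}$, spending all legs gives $\lesssim L^{-1/2}\mathcal E$.
- In the unremoved part of $\lambda V_{31}$, the annihilator carries the multiplier $1-e^{-2\tau_*\varepsilon_k}$, whose square is at most $2\tau_*\varepsilon_k$. This gives $\lesssim|\lambda|\tau_*^{1/2}\mathcal E\lesssim L^{-1/5}\mathcal E$.
- For $\lambda\Theta(\tau_*)$, spending two creators gives $\lesssim|\lambda|L^{1/2}\tau_*^{-1}\langle K\rangle^{1/2}\lesssim L^{-1/10}\mathcal E$.

**5. Second order, degree at least four.** The root has at least two external legs. If both creators and annihilators occur, spend three legs that include both kinds and one root leg. Then $d\le3$, and the bound is $\lambda^2L^{1/2+3/10}\mathcal E\lesssim L^{-1/5}\mathcal E$.

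Call the sum of the remaining terms $\lambda^2Y$. Each contains only creators or only annihilators. Spending two root legs gives

$$
\lambda^2|\langle Y\rangle|\lesssim(\langle K\rangle/L)^{1/2}.\tag{17}
$$

If one leg is restricted to modes with $\varepsilon_k\le\eta$, this bound gains a factor $\eta^{1/2}$. Indeed, that leg has norm at most $C\eta^{1/2}$. We can spend two other legs so that at most one of these three lies on the $G$ vertex.

**6. Second order, degree two.** By conservation of momentum and particle number, these terms have the form $\sum_k\sigma_ka_k^\dagger a_k$. After multiplication by $\lambda^2$ they are comparable to the level spacing, so we must compute them.

With $M=V_4-\Gamma/2$, subtracting the vacuum expectation from the expectation in $a_k^\dagger\Omega$ gives

$$
\sigma_k=2\,\mathrm{Re}\langle a_kM_{40}\Omega|a_k\Sigma_{40}\Omega\rangle-2\,\mathrm{Re}\langle M_{31}a_k^\dagger\Omega|\Sigma_{31}a_k^\dagger\Omega\rangle .
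$$

Let $C_k^-(\tau)$ and $C_k^+(\tau)$ be the expectations of $e^{-\tau K}$ in the unnormalized vectors $[V_4,c_k]\Omega$ and $[V_4,c_k^\dagger]\Omega$. Each is the Fourier transform of a bounded combination of products of three anticommutators. By (12),

$$
0\le C_k^\pm(\tau)\le C(1+\tau)^{-2},\qquad|\partial_kC_k^\pm(\tau)|\le C(1+\tau)^{-1}.
$$

In $\sigma_k$, replace by one each factor $e^{-s\varepsilon_k}$ that belongs to the external mode. Since $s\le2\tau_*$, the error is $O(\tau_*\varepsilon_k)$. Each inner product then contains $\frac12(1+e^{-\tau_*K})\int_0^{\tau_*}e^{-\tau K}d\tau$, and so

$$
\sigma_k=s_k\nu(k)+O(\tau_*\varepsilon_k),\qquad\nu(k)=\int_0^{2\tau_*}(C_k^--C_k^+)\,d\tau .
$$

Here $s_k=1$ outside the sea and $s_k=-1$ inside it. The function $\nu$ is even by time reversal, and its Lipschitz constant is $\lesssim1$. Let $\nu_0$ be its value at the largest occupied momentum. Then

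$$
\lambda^2|\sigma_k-s_k\nu_0|\lesssim L^{-2/5}\varepsilon_k .
$$

Since $\sum_ks_ka_k^\dagger a_k=\hat N-N$, these terms are a shift of the chemical potential plus an error $\lesssim L^{-2/5}\mathcal E$.

**7. Third order.** Spend a creator and an annihilator if both occur, and otherwise any two legs. The case $d=4$ requires a vertex with one line to each of the other two vertices and with both external legs spent. It can always be avoided. If the other two vertices are joined, change the tree. If they are not, spend an external root leg in place of a leg of the same kind.

The values of $d$ sum to at most five, so at most one vertex has $d=3$. The bound is $|\lambda|^3L^{1+3/10}\mathcal E\lesssim L^{-1/5}\mathcal E$.

**8. Remainder.** Spend one leg of $W$. Tree lines use at most five legs of three $G$ vertices, or three legs of two. If a vertex has three tree lines, spend a leg elsewhere. This is possible because a nonconstant term has at least two external legs. Again no vertex has $d=4$, and at most one has $d=3$. With (16), the bound is

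$$
\lambda^4L^{1/2+3/10}(\langle\mathcal N\rangle+1)^{1/2}\lesssim L^{-1/5}\mathcal E .
$$

**9. The ground state.** Let $\mathcal H'$ be the transformed Hamiltonian, with all constants and $\lambda^2\nu_0(\hat N-N)$ subtracted. We have proved, for pure states and hence for mixed states,

$$
|\langle\mathcal H'-K-\lambda^2Y\rangle|\lesssim L^{-1/10}\mathcal E.\tag{18}
$$

Let $\psi$ have energy within $L^{-2}$ of the minimum of $\mathcal H'$ on Fock space. Comparison with $\Omega$, using (17) and (18), gives $\langle K\rangle_\psi\lesssim1/L$.

Call a mode soft if $\varepsilon_k\le\eta=L^{-1/2}$. Form a trial state by resetting the soft modes of $\psi$ to the vacuum and keeping the reduced state of the other modes. This lowers $\langle K\rangle$ by $\langle K_{\rm soft}\rangle_\psi$. In $Y$ it removes exactly the terms with a soft leg. The total energy cannot fall by more than $L^{-2}$. Equation (18) and the improved form of (17) therefore imply

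$$
\langle K_{\rm soft}\rangle_\psi\lesssim L^{-2}+L^{-1}(\eta^{1/2}+L^{-1/10}).
$$

It follows that

$$
\langle\mathcal N\rangle_\psi\le CL\langle K_{\rm soft}\rangle_\psi+\langle K\rangle_\psi/\eta\lesssim L^{-1/10}.
$$

Every such $\psi$ is thus close to $\Omega$, up to a phase. Two orthogonal vectors cannot both have this property, so the ground state is unique and the gap is at least $L^{-2}$. Being close to $\Omega$, the ground state has $N$ particles. With a suitable phase,

$$
\|\varphi_\lambda-e^{\lambda G}\Omega\|\to0.\tag{19}
$$

**10. The overlap.** Primes now refer to $\lambda'$. Put $\Xi=-\lambda\Sigma_{40}$ and $\mathcal B=\Xi'-\Xi$. We have $\Xi\Omega=-\lambda(1-e^{-\tau_*K})K^{-1}V_{40}\Omega$. The low-energy estimate below (6) shows that $\Xi\Omega=-\lambda y+o(1)$ in norm.

Let $\Phi(s)=e^{s\lambda G}\Omega$, $\Phi'(s)=e^{s\lambda'G'}\Omega$ and $f(s)=\langle\Phi(s)|\Phi'(s)\rangle$. By (16), all vectors in the following calculation have $\langle\mathcal N\rangle\lesssim1$. The $\Sigma_{31}$ terms of the generators then have matrix elements $\lesssim L^{-1/2}$, by (14) and (15). Hence

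$$
\frac{df}{ds}=\langle\mathcal B^\dagger\Phi|\Phi'\rangle-\langle\Phi|\mathcal B^\dagger\Phi'\rangle+o(1).
$$

Since $\mathcal B^\dagger\Omega=0$,

$$
\mathcal B^\dagger\Phi'(s)=\int_0^se^{(s-r)\lambda'G'}[\mathcal B^\dagger,\lambda'G']\,\Phi'(r)\,dr .
$$

The constant part of the commutator is $\langle\mathcal B\Omega|\Xi'\Omega\rangle$. In each other diagram we spend one leg, so both vertices have $d\le2$ and the matrix element is $\lesssim L^{-1}L^{1/2}$. Treating $\mathcal B^\dagger\Phi$ in the same way gives

$$
\frac{df}{ds}=-s(\lambda-\lambda')^2\|y\|^2f+o(1).
$$

Integration, together with (7) and (19), proves (11). ∎

### C. The gas for finite $\mu$

Here $L\le CU^2$ and $L\le CU_0^2$. Lemma 2 gives $\|R_U\|\le C|U|^{-m-1}$ and $\|R_{U_0}\|\le CL^{-3}$. By Lemma 3 and the Proposition, $U_0D+Z_{U_0}$ has the ground state $\phi_{U_0}$, with gap at least $L^{-2}$. Therefore, up to a phase,

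$$
\psi_0=e^{S_{U_0}}\phi_{U_0}+o(1).
$$

Lemma 1(b) applies to $\phi_U$ and $\phi_{U_0}$, because (10) differs from $H_0$ by $o(L)$ in norm.

By Lemma 1(a), $gA$ and $gA^\dagger$ are bounded relative to $(D+1)^{1/2}$. A product of $r$ of them acting on $\phi_{U_0}$ thus has norm at most $C^r\sqrt{r!}$. The series for $e^{sgS_1}\phi_{U_0}$ converges uniformly for $|s|\le1$, also after multiplication by $(D+1)^{1/2}$. The higher generators $S_j$, $j\ge2$, contribute only $O(g^2\sqrt L)$, by Duhamel's formula and Lemma 1(a). Hence

$$
e^{-S_U}\psi_0=e^{g(A^\dagger-A)}\phi_{U_0}+o(1).
$$

Equation (5) and Lemma 1(b) give $(g^2[A,A^\dagger]-\kappa\mu)\phi_{U_0}\to0$. Commuting $g^2[A,A^\dagger]$ through $gA$ or $gA^\dagger$ costs $O(g^3L)\to0$ in norm. Each term of the series can therefore be reordered as for a harmonic oscillator, which yields

$$
e^{-S_U}\psi_0=\sum_{d\ge0}\zeta_d+o(1),\qquad\zeta_d=\frac{e^{-\kappa\mu/2}}{d!}(gA^\dagger)^d\phi_{U_0},\qquad\|\zeta_d\|^2\to e^{-\kappa\mu}\frac{(\kappa\mu)^d}{d!}.\tag{20}
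$$

We next locate these components in energy. On the range of $P$,

$$
Z_U-Z_{U_0}=2gV+O(g^2L).
$$

The variational principle places $E_U-E_{U_0}$ between the expectations of this operator in $\phi_U$ and $\phi_{U_0}$. Lemma 1(b) thus gives $E_U-E_{U_0}=\kappa gL+o(gL)+O(1)$, and

$$
\|(Z_U-E_U)\phi_{U_0}\|=o(gL)+O(1)=o(|U|).
$$

In the last step we used $gL\le C/g\le C|U|$.

The terms of $[Z_U,A^\dagger]$ have no hard-core block, so $g[Z_U,A^\dagger]$ is bounded on states with bounded $D$. Moving $Z_U$ through the $d$ creation operators gives

$$
\|(UD+Z_U-E_U-dU)\zeta_d\|=o(|U|).\tag{21}
$$

Equations (20) and (21) prove Theorem 1(b).

Let $\Pi$ be the spectral projection of $UD+Z_U+R_U$ on the interval of half-width $|U|^{-m}$ around $E_U$. It acts as follows.

- By (21), $\Pi\zeta_d\to0$ for each $d\ge1$.
- Since $\|R_U\|=o(|U|^{-m})$, we have $\Pi\phi_U=\phi_U+o(1)$.
- For a hard-core unit vector $\zeta\perp\phi_U$, the gap gives $\|\Pi\zeta\|\le L^2(|U|^{-m}+\|R_U\|)\to0$.

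Consequently, by (11) with $|\lambda-\lambda'|=2g$,

$$
P_{ss}=e^{-\kappa\mu}|\langle\phi_U|\phi_{U_0}\rangle|^2+o(1)\longrightarrow e^{-(\kappa+\xi)\mu}.
$$

By (20), $|\langle\Psi_{\rm STG}|\psi_0\rangle|^2$ has the same limit. Since

$$
\|(H(U)-E_{\rm STG})\Psi_{\rm STG}\|\le C|U|^{-m-1},
$$

the modulus of this overlap changes by $O(1/|U|)$ over times $|t|\le|U|^m$. This completes Theorem 1(a).

If $|U|/L$ exceeds a sufficiently large constant, the bound $\|Z_U\|\le CL$ separates the top band from all the others. By Weyl's inequality, the interval defining $P_{ss}$ then contains exactly one eigenvalue, the lowest of that band. This is the state considered in Ref. [4].

### D. The gas for infinite $\mu$

The expansion (9) is no longer accurate in norm. We use instead the operator $A$, which acts approximately as a lowering operator of frequency $U$. Write $H=H(U)$ and $W=[T,A]$. This is a local sum with $PWP=2V$, so $\overline W=\kappa$.

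Comparison with $\Omega$, together with $\|T\|\le2N$, gives $\langle D\rangle_{\psi_0}=o(L)$ and $\langle T\rangle_{\psi_0}\le E_F$. If $E_0$ is the initial energy, then

$$
(H(U_0)-E_0+U_0)(A-\kappa L/U_0)\psi_0=(W-\kappa L)\psi_0 .
$$

The first operator is at least $U_0$. Lemma 1(b) therefore gives $\|(A-\kappa L/U_0)\psi_0\|=o(L/U_0)$. The same estimate holds for $A^\dagger$ with an extra $O(\sqrt L)$, because $\|[A,A^\dagger]\|\le CL$. Put $\tilde A=A-\kappa L/U$. Since $\sqrt L=o(gL)$,

$$
\|(\tilde A-\kappa gL)\psi_0\|+\|(\tilde A^\dagger-\kappa gL)\psi_0\|=o(gL).\tag{22}
$$

Energy conservation keeps $\langle D\rangle=o(L)$ at all times. By (8),

$$
\Big|\frac{d\langle D\rangle}{dt}\Big|=|\langle[T,D]\rangle|\le C\big(\sqrt{L\langle D\rangle}+\langle D\rangle\big)=o(L).
$$

For $|t|\le1/|U|$, energy conservation then shows that $\langle T\rangle$ changes by $o(L)$. Lemma 1(b) thus applies uniformly to $\Psi(t)$ at these times.

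Fix such a $t$, and define

$$
\mathcal F(s)=\langle\psi_0|e^{-iH(t-s)}\tilde Ae^{-iHs}|\psi_0\rangle,\qquad\mathcal G(t)=\langle\psi_0|\Psi(t)\rangle .
$$

From $[H,\tilde A]=-U\tilde A+W-\kappa L$ we obtain $\mathcal F(t)=e^{-iUt}\mathcal F(0)+o(L/|U|)$. By (22), both $\mathcal F(0)$ and $\mathcal F(t)$ equal $\kappa gL\,\mathcal G(t)+o(gL)$. Since $\kappa>0$,

$$
(1-e^{-iUt})\,\mathcal G(t)\to0 .
$$

Hence $\mathcal G(\theta/|U|)\to0$ for $0<|\theta|\le1$. The function $\int_{-1}^1(1-|\theta|)e^{i\theta z}d\theta$ is nonnegative, and it exceeds $1/2$ for $|z|\le1$. It follows that

$$
\sup_E\sum_{|E_n-E|\le|U|}|c_n|^2\le2\int_{-1}^1|\mathcal G(\theta/|U|)|\,d\theta\longrightarrow0 .
$$

This proves Theorem 1(c). ∎

### E. The cluster state

Attractive lattice clusters have been studied in Refs. [18,19]. For Theorem 2 we need their wave functions uniformly in $L$. Put $\Delta=N(N-1)/2-D$ and

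$$
h(\beta)=\Delta/N+\beta T/\sqrt N .
$$

The initial and target states are the lowest zero-momentum states of $h(\beta_0)$ and $h(\beta_1)$, with

$$
\beta_0=\frac1{|U_0|\sqrt N},\qquad\beta_1=-\frac1{U\sqrt N}.
$$

The initial state has zero momentum by the Perron-Frobenius theorem. Both parameters are bounded by assumption.

Let $r=N-\max_xn_x$. Then $\Delta=(N^2-\sum_xn_x^2)/2\ge Nr/2$. In the occupation basis, the absolute values in a row of $T$ sum to at most $8\sqrt{N(r+1)}$. Indeed, each of the four hops involving a most occupied site contributes at most $\sqrt{N(r+1)}$, and the others contribute at most $4r$ in total. Thus

$$
h(\beta)\ge r/2-8|\beta|\sqrt{r+1}.\tag{23}
$$

Zero-momentum states with $r<N/2$ correspond to Fock states of $r$ atoms on the other $L-1$ sites, with positions measured from the cluster. For fixed $M$ and on $r\le2M$, $h(\beta)$ differs by $O_M(N^{-1/2})$, uniformly in $L$, from

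$$
h_\infty=r-\beta\big(b_1+b_{-1}+\mathrm{h.c.}\big).
$$

The ground state $\mathcal C_\beta$ of $h_\infty$ is coherent, with amplitude $\beta$ on sites $\pm1$. Its energy is $-2\beta^2$ and its gap is one.

Choose functions of $r$ with $f_1^2+f_2^2=1$ and slopes $O(1/M)$, such that $f_1=1$ for $r\le M$ and $f_1=0$ for $r\ge2M$. A hop changes $r$ by at most one. By the row bound, splitting a state into $f_1\psi$ and $f_2\psi$ therefore changes its energy by $O(M^{-3/2})$. For large $M$, (23) gives $h\ge1$ on the support of $f_2$. Every zero-momentum unit vector consequently obeys

$$
\langle h\rangle_\psi\ge-2\beta^2+1-|\langle\mathcal C_\beta|f_1\psi\rangle|^2-O(M^{-3/2})-O_M(N^{-1/2}).
$$

A truncation of $\mathcal C_\beta$ has energy tending to $-2\beta^2$ when first $N\to\infty$ and then $M\to\infty$. The lowest state therefore approaches $\mathcal C_\beta$ in norm, up to a phase. Thus

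$$
P_{bb}=|\langle\mathcal C_{\beta_0}|\mathcal C_{\beta_1}\rangle|^2+o(1)=e^{-2(\beta_0-\beta_1)^2}+o(1),
$$

which is (4). ∎

The target here is an exact eigenstate, so its population is constant for all time.

## V. Summary

We have derived the many-atom transition probabilities for both directions of the interaction sign quench. The gas requires couplings much larger than $J\sqrt N$. This is well below the scale $JN$ of the band widths, and it cannot be improved. For the quench $U_0\to-U_0$ at half filling, the law is $P_{ss}\simeq\exp(-10.3\,NJ^2/U_0^2)$. The term $\kappa$ accounts for the Poissonian production of bound pairs, and $\xi$ for particle-hole excitations within the gas. The cluster requires only couplings much larger than $J/\sqrt N$, so a large cluster is transferred almost perfectly even at weak interaction.

These results are asymptotic and concern the homogeneous ring, with fixed $0<\rho<1$ for the gas. When $Lg^2\to\infty$, they exclude the preparation of a single spectral line, but they do not determine how long local observables remain gas-like.
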